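\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cE}{\mathcal E_\beta}
\newcommand{\cD}{\mathcal D_\beta}
\newcommand{\cL}{\mathcal L_\beta}
\newcommand{\cF}{\mathcal F}
\newcommand{\Lipc}{\mathrm{Lip}_c}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}

\title[A short proof of the Eyring--Kramers law]{A short proof of the Eyring--Kramers law for infinite-dimensional gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooks and Di Ges\`u recently established the Eyring--Kramers law for the spectral gap of the dynamics
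\[
dX_t=-A\nabla F(X_t)\,dt+\sqrt{2\beta^{-1}A}\,dW_t
\]
on an abstract Wiener space, together with a theorem separating the exponentially small eigenvalues from the remaining spectrum. We give a short proof of both results, with no additional hypothesis and with the same error term. The main device is a smooth cylindrical function $\theta$, independent of $\beta$, such that the global minimizers of $F+\theta^2$ are exactly the saddles between the two wells. The normal distribution function evaluated at $\sqrt\beta\,\theta$ is then a trial state on the whole space, and its energy and residual are ordinary Laplace integrals.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper is about the relaxation time of the stochastic gradient flow
\begin{equation}\label{eq:sde}
dX_t=-A\nabla F(X_t)\,dt+\sqrt{2\beta^{-1}A}\,dW_t
\end{equation}
as $\beta\to\infty$. The energy $F$ is defined on a separable Hilbert space $H$, the mobility $A$ is a positive and possibly unbounded operator, and the noise is cylindrical. If $F$ has two wells, equilibrium is reached only after the noise has carried the process over the barrier between them, and the spectral gap $\lambda_\beta$ of the generator is exponentially small.

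The Eyring--Kramers law gives its exact size. In the simplest case there are two minima with $F(x_-)<F(x_+)$ and one saddle $z$ between them, and the law reads
\begin{equation}\label{eq:classical}
\lambda_\beta\sim\frac{\alpha}{2\pi}\sqrt{\frac{\det\nabla^2F(x_+)}{|\det\nabla^2F(z)|}}\;e^{-\beta(F(z)-F(x_+))},
\end{equation}
where $-\alpha$ is the negative eigenvalue of $A\nabla^2F(z)$. In finite dimensions there are proofs by potential theory \cite{BEGK,BGK}, by semiclassical analysis \cite{HKN} and by transport of measure \cite{MS}. For a one-dimensional Allen--Cahn model the formula was obtained in \cite{BD21}, building on \cite{DGLP}. The general infinite-dimensional theorem is due to Brooks and Di Ges\`u \cite{BD}, and theirs is the only proof of it that we know.

\medskip
{\bf Main results.} We reprove the two main theorems of \cite{BD}. Theorem~\ref{thm:sep} says that there is one exponentially small eigenvalue for each local minimum, and that the remaining spectrum stays away from zero. Theorem~\ref{thm:EK} is the double-well formula, for any number of saddles, for equal or unequal depths, and with relative error $O(\beta^{-1/2})$.

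The principal simplification concerns the trial state. In \cite{BD} it is defined piecewise near the wells and the saddles. This requires a study of the overlaps, a finite-dimensional projection that almost preserves the energy, a truncation of the profile at each saddle, and an outer cutoff, whose errors must then be estimated. We use instead the single formula
\[
\psi_\beta=\Phi(\sqrt\beta\,\theta),\qquad \Phi(s)=\frac1{\sqrt{2\pi}}\int_{-\infty}^se^{-u^2/2}\,du .
\]
The squares of its derivatives carry the factor $e^{-\beta\theta^2}$, which changes the energy from $F$ to $F+\theta^2$. We choose $\theta$ affine near the saddles and so large in the wells that the saddles become the \emph{global} minimizers of $F+\theta^2$. This is a condition on one compact set, and the Stone--Weierstrass theorem provides a cylindrical $\theta$ satisfying it. Laplace's method then yields all the required estimates, for equal and unequal depths at once.

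For the spectral separation we complete a square in a single direction. This disposes of a neighborhood of any point, critical or not, that is not a local minimum. Away from a large compact set a crude bound suffices. We therefore need neither the Nelson--Glimm--Segal bound nor the Varadhan lemma for $\beta$-dependent potentials used in \cite{BD}, and the local estimates are simply added, without a partition of unity.

\medskip
{\bf Relation to earlier work.} We keep from \cite{BD} the plan of combining spectral separation with Temple's inequality, the use of convexity at the minima, and the one-directional computation, which is applied there at unstable critical points. The use of the logarithmic Sobolev inequality to bound a semiclassical Schr\"odinger form from below follows \cite{Aida,BD21,BD}. Error-function profiles at a saddle go back at least to \cite{BEGK}, and serve as quasimodes in \cite{DGLP,LPM,BLPM}. In particular, the fact that adding $\theta^2$ turns a saddle into a \emph{local} minimum is familiar from these works, where the profile is glued to constants by cutoffs. A temperature-independent separating function is used for finite-dimensional capacity bounds in \cite{WZ}. Laplace's method for Gaussian measures is classical, see \cite{ER}. No result of \cite{BD} is used below, and we also prove the description of the critical sublevel set that is taken as standard there.

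\medskip
{\bf Applications.} The hypotheses are checked in \cite[Section~5]{BD} for the stochastic Allen--Cahn and Cahn--Hilliard equations on intervals of suitable length. We have nothing to add to that verification and do not repeat it.

\medskip
{\bf Outline of the paper.} Section~\ref{sec:setting} contains the setting, the two theorems and the standard tools on which we rely. Theorem~\ref{thm:sep} is proved in Section~\ref{sec:sep} and Theorem~\ref{thm:EK} in Section~\ref{sec:EK}.

\section{Setting and main results}\label{sec:setting}

\noindent
Let $(B,H,\gamma)$ be an abstract Wiener space. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H$, and $\|\cdot\|$ for the norm of $B$, scaled so that $\|v\|\le|v|$. We regard $B^*$ as a dense subspace of $H$, so that $\langle v,x\rangle$ is also defined for $v\in B^*$ and $x\in B$. \emph{Unless stated otherwise, topological notions refer to $B$, and balls are open.} For $W\in C^2(B)$, let $\nabla W(x)\in B^*$ be the Fr\'echet differential and $\nabla^2W(x)$ the operator on $H$ induced by $D^2W(x)$. By Goodman's theorem \cite[Chapter~I, Theorem~4.6]{Kuo}, this operator has trace norm at most $C\|D^2W(x)\|$.

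Fix $U\in C^2(B)$ and set
\[
F=U+\tfrac12|\cdot|^2,\qquad
V_\beta(x)=\frac\beta4|\nabla U(x)|^2+\frac\beta2\langle\nabla U(x),x\rangle-\frac12\tr\nabla^2U(x),
\]
with $|x|=\infty$ for $x\notin H$. Critical points and local minima are those of the $C^2$ function $F$ on the Hilbert space $H$. Although $F$ is infinite off $H$, its Hessian $\nabla^2F=\mathrm{Id}+\nabla^2U$ and its directional derivatives
\[
\partial_vF(x)=\langle v,x\rangle+\partial_vU(x)\quad(v\in B^*),\qquad
\partial_v^2F(x)=\langle v,\nabla^2F(x)v\rangle\quad(v\in H)
\]
are continuous on all of $B$. We call an operator positive definite if it is bounded below by a positive constant.

\begin{assumption}\label{ass:1}
The function $U$ is bounded below, and $\|\nabla U(x)\|_{B^*}\le Ce^{C\|x\|^2}$ for some $C$. At a critical point, $\nabla^2F$ is positive definite whenever it is nonnegative. There is $C_0>0$ such that $V_\beta\ge-C_0\beta$ on $B$ for all large $\beta$.
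\end{assumption}

Let $\gamma_\beta$ be the image of $\gamma$ under $x\mapsto\beta^{-1/2}x$, let $\mu_\beta=Z_\beta^{-1}e^{-\beta U}\gamma_\beta$ be the Gibbs probability measure, and let $\|\cdot\|_\beta$ be the norm of $L^2(\mu_\beta)$. The mobility is a selfadjoint operator $A\ge a>0$ on $H$ for which
\[
\mathcal K_A=\{v\in B^*\cap\dom A:\ Av\in B^*\}
\]
is dense in $H$. Let $\cF$ be the algebra of functions $\varphi(\langle v_1,\cdot\rangle,\dots,\langle v_n,\cdot\rangle)$ with $v_i\in\mathcal K_A$ and $\varphi\in C_b^\infty(\mathbb R^n)$. For $f\in\cF$ put
\[
\cE[f]=\frac1\beta\int|\sqrt A\,\nabla f|^2d\mu_\beta,\qquad
\cL f=-\frac1\beta\tr(A\nabla^2f)+\langle A\nabla f,x+\nabla U\rangle .
\]
The function $|\sqrt A\,\nabla f|$ is bounded, and by Assumption~\ref{ass:1}
\begin{equation}\label{eq:growth}
|\cL f(x)|\le C_f\,e^{C\|x\|^2}\qquad(\beta\ge1).
\end{equation}
For large $\beta$, Fernique's theorem and Gaussian integration by parts show that $\cL$ is a symmetric operator on the dense subspace $\cF\subset L^2(\mu_\beta)$, with quadratic form $\cE$. Its Friedrichs extension, also written $\cL$, is the nonnegative generator of \eqref{eq:sde}. Its min--max values are
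\[
\lambda_\beta^{(j)}=\inf_{\substack{V\subset\cF\\ \dim V=j+1}}\ \sup_{f\in V\setminus\{0\}}\frac{\cE[f]}{\|f\|_\beta^2},\qquad j\ge0 .
\]

\begin{theorem}[{\cite[Theorem~2.1]{BD}}]\label{thm:sep}
Let Assumption~\ref{ass:1} hold. Then $F$ has a finite number $k_0\ge1$ of local minima, and there is $\kappa>0$ such that for all large $\beta$
\[
\lambda_\beta^{(k_0-1)}\le e^{-\kappa\beta},\qquad \lambda_\beta^{(k_0)}\ge\kappa .
\]
\end{theorem}

\noindent
The sharp formula concerns the following situation.

\begin{assumption}\label{ass:2}
There are exactly two local minima $x_-$ and $x_+$, and $\nabla^2F$ is invertible at every critical point.
\end{assumption}

For a critical point $x$ we set $C_x=|\det\nabla^2F(x)|^{-1/2}$, using the Fredholm determinant. A \emph{saddle} is a critical point $z$ at which $S=\nabla^2F(z)$ has exactly one negative eigenvalue, counted with multiplicity. At a saddle there are a unique $\alpha_z>0$ and, up to sign, a unique $\eta_z\in\dom A$ with
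\begin{equation}\label{eq:eta}
SA\eta_z=-\alpha_z\eta_z,\qquad\langle\eta_z,A\eta_z\rangle=1 .
\end{equation}
Indeed, \eqref{eq:eta} says that $A^{1/2}\eta_z$ is a unit eigenvector of $A^{-1/2}S^{-1}A^{-1/2}$ with eigenvalue $-1/\alpha_z$. This bounded operator has a one-dimensional negative spectral subspace, because $S^{-1}$ does and $A^{-1/2}$ is injective with dense range.

Let $h$ be the infimum of $\max F$ over continuous paths in $H$ from $x_-$ to $x_+$. The minima are nondegenerate, so $h>F(x_\pm)$. The set $\Omega=\{F<h\}$ is open in $H$, and by its \emph{components} we mean its path components in the norm of $H$. By the definition of $h$, the components $\Omega_\pm\ni x_\pm$ are distinct. Let $K_\pm$ be their closures in $B$, and put
\[
\Sigma=K_-\cap K_+ .
\]

\begin{theorem}[{\cite[Theorem~2.2]{BD}}]\label{thm:EK}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold, let $U\in C^3(B)$, and suppose that $\eta_z\in\mathcal K_A$ for every saddle $z\in\Sigma$. Then $\Sigma$ is a finite nonempty set of saddles, and as $\beta\to\infty$
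\begin{equation}\label{eq:EK}
\lambda_\beta^{(1)}=\sum_{z\in\Sigma}\frac{\alpha_zC_z}{2\pi}
\left(\frac{e^{-\beta(h-F(x_-))}}{C_{x_-}}+\frac{e^{-\beta(h-F(x_+))}}{C_{x_+}}\right)\bigl(1+O(\beta^{-1/2})\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{eq:EK} contains both cases of the theorem in \cite{BD}. For equal depths the two exponentials coincide, and for $F(x_+)>F(x_-)$ the first is absorbed by the error. The sum in \cite{BD} runs over the saddles at which the two local branches of $\{F\le h\}$ belong to different wells. By Proposition~\ref{prop:geometry} these are exactly the points of $\Sigma$. Assumption~2 of \cite{BD} also includes a G\aa rding-type inequality, which we do not need.
\end{remark}

\medskip
{\bf Standard tools.} Besides the Cameron--Martin formula, we use the following facts.

\begin{enumerate}
\item[(T1)] \emph{Gaussian measures} \cite[Chapters~2 and~3]{Bog}. The sets $Q_R=\{x\in H:|x|\le R\}$ are compact in $B$, and $\int e^{\epsilon\|x\|^2}d\gamma<\infty$ for small $\epsilon>0$. For any orthonormal basis $(e_j)$ of $H$ one has $x=\sum_j\xi_j(x)e_j$, almost surely and in $L^2(\gamma;B)$, with independent standard Gaussians $\xi_j$. If $e_j\in B^*$, then $\xi_j=\langle e_j,\cdot\rangle$. We fix one basis in $B^*$ and write $P_nx$ for the $n$-th partial sum.

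\item[(T2)] \emph{Large deviations} \cite[Section~4.9]{Bog}, \cite[Section~4.3]{DZ}. Let $W\in C(B)$ be bounded below. Then $G=W+\frac12|\cdot|^2$ has compact sublevel sets, so it attains its infimum on every nonempty closed set. For Borel $E$, all limit points of $-\beta^{-1}\log\int_Ee^{-\beta W}d\gamma_\beta$ as $\beta\to\infty$ lie between $\inf_{\overline E}G$ and $\inf_{E^\circ}G$.

\item[(T3)] \emph{Rademacher's theorem and the logarithmic Sobolev inequality} \cite{ES,Gross}. Let $g$ be bounded, Borel and $H$-Lipschitz, that is, $|g(x+v)-g(x)|\le L|v|$ for all $x\in B$, $v\in H$. Then $g$ lies in the Sobolev space $W^{1,2}(\gamma_\beta)$ and $|\nabla g|\le L$ almost everywhere. If $\int g^2d\gamma_\beta=1$, then $\int g^2\log g^2\,d\gamma_\beta\le\frac2\beta\int|\nabla g|^2d\gamma_\beta$.

\item[(T4)] \emph{The Brascamp--Lieb inequality} \cite{BL,BoL}. If a probability measure $\rho$ has density proportional to $e^{-G}$ on an open convex subset of $\mathbb R^n$, and $\nabla^2G\ge c>0$ there, then $\Var_\rho f\le c^{-1}\int|\nabla f|^2d\rho$ for $f\in C^1_b(\mathbb R^n)$.
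\end{enumerate}

\noindent
All our trial states are built from the next observation.

\begin{proposition}\label{prop:urysohn}
Let $L_0,L_1\subset H$ be disjoint and compact in $B$. There is $\chi\in\cF$ with $0\le\chi\le1$, $\chi=0$ near $L_0$ and $\chi=1$ near $L_1$.
\end{proposition}

\begin{proof}
The algebra $\cF$ contains the constants and separates the points of $H$. By the Stone--Weierstrass theorem on $L_0\cup L_1$, some $f\in\cF$ satisfies $f<0$ on $L_0$ and $f>1$ on $L_1$. Compose $f$ with a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
\end{proof}

\section{Proof of the spectral separation}\label{sec:sep}

\noindent
In this section only Assumption~\ref{ass:1} is in force. For the lower bound we work with
\[
\cD[f]=\frac1\beta\int|\nabla f|^2d\mu_\beta ,
\]
since $\cE\ge a\cD$ on $\cF$. Let $\Lipc$ be the algebra of bounded Borel $H$-Lipschitz functions that vanish outside a compact set. It is stable under multiplication by any $u\in C^1(B)$, because $u$ and $\nabla u$ are bounded on $L+Q_1$ for compact $L$. We call a set $N\subset B$ \emph{repelling} if there is $c>0$ such that, for all large $\beta$,
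\begin{equation}\label{eq:repelling}
\cD[f]\ge c\|f\|_\beta^2\qquad\text{for all $f\in\Lipc$ vanishing outside $N$.}
\end{equation}

Let $f\in\Lipc$, $v\in B^*$ and $b\in C^1(B)$. Gaussian integration by parts gives $\int\partial_v(bf^2)\,d\mu_\beta=\beta\int bf^2\,\partial_vF\,d\mu_\beta$, and hence
\begin{equation}\label{eq:square}
\begin{split}
\frac1\beta\int(\partial_vf)^2d\mu_\beta
={}&\frac1\beta\int\Bigl(\partial_vf-\frac\beta2bf\Bigr)^2d\mu_\beta\\
&+\int\Bigl(\frac\beta2b\,\partial_vF-\frac\beta4b^2-\frac12\partial_vb\Bigr)f^2d\mu_\beta .
\end{split}
\end{equation}
We use this identity twice, with $b=\partial_vU$ and with $b=\partial_vF$.

\subsection{Analysis away from a compact set}
Fix $R>0$ with $R^2>4C_0$.

\begin{proposition}\label{prop:far}
All critical points lie in $Q_R$, and every set at positive distance from $Q_R$ is repelling.
\end{proposition}

\begin{proof}
At a critical point $\nabla U(x)=-x$, so $-\frac14|x|^2=\lim_\beta\beta^{-1}V_\beta(x)\ge-C_0$.

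Let $N$ be closed and disjoint from $Q_R$, and let $f\in\Lipc$ vanish outside $N$, with $\|f\|_\beta=1$. Sum \eqref{eq:square} over $v=e_1,\dots,e_n$ with $b=\partial_vU$. The brackets in the last integral add up to
\[
\frac\beta4|P_n\nabla U|^2+\frac\beta2\langle\nabla U,P_nx\rangle-\frac12\tr(P_n\nabla^2U).
\]
This tends to $V_\beta$ in $L^1(f^2\mu_\beta)$ by (T1), since the first two Fr\'echet derivatives of $U$ are bounded on the support of $f$. With $g=Z_\beta^{-1/2}e^{-\beta U/2}f$ we obtain
\[
\cD[f]=\frac1\beta\int|\nabla g|^2d\gamma_\beta+\int V_\beta f^2d\mu_\beta .
\]
Now $\int g^2d\gamma_\beta=1$ and $g$ vanishes outside $N$, so $\int g^2\log g^2\,d\gamma_\beta\ge-\log\gamma_\beta(N)$ by Jensen's inequality. By (T3), and then (T2) with $W=0$,
\[
\cD[f]\ge-\tfrac12\log\gamma_\beta(N)-C_0\beta\ge\bigl(\tfrac14R^2-C_0-o(1)\bigr)\beta .\qedhere
\]
\end{proof}

\subsection{Analysis around a point}

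\begin{proposition}\label{prop:local}
Every $x\in H$ is the center of a ball $N_x$ that contains no local minimum other than possibly $x$, and has the following property.
\begin{enumerate}
\item[(i)] If $x$ is not a local minimum, then $N_x$ is repelling.
\item[(ii)] If $x$ is a local minimum, then $F>F(x)$ on $N_x\setminus\{x\}$, and there is $c>0$ such that $c\int_{N_x}f^2d\mu_\beta\le\cD[f]$ for all $\beta>0$ and all $f\in\cF$ with $\int_{N_x}f\,d\mu_\beta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Assumption~\ref{ass:1} and the density of $B^*$, there is $v\in B^*$ with $|v|=1$ and either $\partial_vF(x)<0$ or $\partial_v^2F(x)<0$. Choose $N_x$ so that this quantity stays below a negative constant on $N_x$ and $\partial_v^2F$ is bounded there. Then $N_x$ contains no local minimum. By \eqref{eq:square} with $b=\partial_vF$,
\[
\cD[f]\ge\int\Bigl(\frac\beta4(\partial_vF)^2-\frac12\partial_v^2F\Bigr)f^2d\mu_\beta .
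\]
In both cases the bracket exceeds a positive constant on $N_x$ for large $\beta$.

(ii) By Assumption~\ref{ass:1} and continuity, $\nabla^2F\ge c>0$ on a ball $N_x$. So $F$ is strictly convex on $N_x\cap H$, and $x$ is its only critical point and only minimizer there. Apply (T4) to $\beta F$ on $N_x\cap P_nH$. For large $n$ this gives constants $m_n$, with $|m_n|\le\sup|f|$, such that
\[
\int\bigl(1_{N_x}(f-m_n)^2e^{-\beta U}\bigr)\circ P_n\,d\gamma_\beta
\le\frac1{c\beta}\int\bigl(|\nabla f|^2e^{-\beta U}\bigr)\circ P_n\,d\gamma_\beta .
\]
Pass to a subsequence with $m_n\to m$. By (T1), Fatou's lemma on the left and bounded convergence on the right, $c\int_{N_x}(f-m)^2d\mu_\beta\le\cD[f]$. If $f$ has mean zero on $N_x$, the left side is at least $c\int_{N_x}f^2d\mu_\beta$.
\end{proof}

\subsection{Adding up the regions}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $N$ be repelling and let $E$ be a Borel set with $\dist(E,B\setminus N)>d>0$. For compact $L\subset E$, the function
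\[
\chi(x)=\bigl(1-d^{-1}\inf\nolimits_{y\in L}|x-y|\bigr)_+
\]
belongs to $\Lipc$, equals $1$ on $L$, vanishes outside $L+Q_d\subset N$, and has $|\nabla\chi|\le1/d$. Apply \eqref{eq:repelling} to $\chi f$ and take the supremum over $L$. For large $\beta$ this yields
\begin{equation}\label{eq:piece}
\int_Ef^2d\mu_\beta\le C\bigl(\cD[f]+\beta^{-1}\|f\|_\beta^2\bigr),\qquad f\in\cF .
\end{equation}

Let $N_x'$ be the ball concentric with $N_x$ of half the radius, and cover $Q_R$ by finitely many of the $N'_x$. Every local minimum lies in $Q_R$, so it must be one of the centers. Thus $k_0<\infty$, and $k_0\ge1$ because $F$ attains its infimum. Call the minima $x_1,\dots,x_{k_0}$.

By Propositions~\ref{prop:far} and~\ref{prop:local}(i), inequality \eqref{eq:piece} holds for the complement of the cover and for each of its balls not centered at a minimum. By Proposition~\ref{prop:local}(ii) it holds for the remaining balls provided that
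\begin{equation}\label{eq:constraints}
\int_{N_{x_i}}f\,d\mu_\beta=0,\qquad i=1,\dots,k_0 .
\end{equation}
Adding these finitely many inequalities and absorbing the term $\beta^{-1}\|f\|_\beta^2$, we find $\|f\|_\beta^2\le C\cD[f]$ for large $\beta$ and all $f\in\cF$ satisfying \eqref{eq:constraints}. Every subspace of dimension $k_0+1$ contains such an $f\ne0$. Hence $\lambda_\beta^{(k_0)}\ge a/C$.

For the upper bound, note that $x_i$ is an isolated point of the compact set $\{F\le F(x_i)\}\cup\{x_1,\dots,x_{k_0}\}$. By Proposition~\ref{prop:urysohn} there is $\chi_i\in\cF$ equal to $1$ near $x_i$ and to $0$ near the rest of this set. Let $O_i$ be an open neighborhood of $x_i$ on which $\chi_j=\delta_{ij}$ for all $j$. On the support of $\nabla\chi_i$ we have $\inf F>F(x_i)$, so (T2) gives $\cE[\chi_i]\le e^{-2\kappa\beta}\mu_\beta(O_i)$ for some $\kappa>0$ and large $\beta$. For $f=\sum_ic_i\chi_i$ it follows that
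\[
\cE[f]\le k_0\sum_ic_i^2\,\cE[\chi_i]\le k_0e^{-2\kappa\beta}\sum_ic_i^2\mu_\beta(O_i)\le k_0e^{-2\kappa\beta}\|f\|_\beta^2 .
\]
The $\chi_i$ are linearly independent, so $\lambda_\beta^{(k_0-1)}\le e^{-\kappa\beta}$ for large $\beta$.
\end{proof}

\section{Exact asymptotics}\label{sec:EK}

\noindent
From now on the hypotheses of Theorem~\ref{thm:EK} hold. For a saddle $z\in\Sigma$ put
\[
t_z(x)=\sqrt{\alpha_z}\,\langle\eta_z,x-z\rangle .
\]
The function $F+t_z^2$ is critical at $z$, with Hessian $S+2\alpha_z\,\eta_z\otimes\eta_z$, where $S=\nabla^2F(z)$. By \eqref{eq:eta} we have $\langle\eta_z,S^{-1}\eta_z\rangle=-1/\alpha_z$, and so
\begin{equation}\label{eq:det}
\det(S+2\alpha_z\,\eta_z\otimes\eta_z)=\bigl(1+2\alpha_z\langle\eta_z,S^{-1}\eta_z\rangle\bigr)\det S=-\det S=C_z^{-2}.
\end{equation}
This Hessian dominates $S$, so it has at most one nonpositive eigenvalue. Its determinant being positive, it is positive definite. By continuity $F+t_z^2$ is strictly convex on the part of $H$ inside a ball about $z$. Therefore
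\begin{equation}\label{eq:flip}
F(x)+t_z(x)^2>F(z)\qquad\text{for all $x\ne z$ near $z$.}
\end{equation}

We first record how the two wells meet.

\begin{proposition}\label{prop:geometry}
We have $\{F\le h\}=K_-\cup K_+$, and $\Sigma$ is a finite nonempty set of saddles at height $h$. For each $z\in\Sigma$ the sign of $\eta_z$ can be chosen so that $\pm t_z\ge0$ on $K_\pm$ near $z$.
\end{proposition}

\begin{proof}
\emph{The wells.} Let $x\in\Omega$. Since $|\cdot|^2$ is convex and $D^2U$ is bounded near $x$, we have for $y\in\Omega$ close enough to $x$ in $B$, and $0\le s\le1$,
\[
F((1-s)x+sy)\le(1-s)\bigl(F(x)+C\|x-y\|^2\bigr)+sF(y)<h .
\]
Hence
\begin{equation}\label{eq:near}
\text{all points of $\Omega$ near a given $x\in\Omega$ lie in the component of $x$.}
\end{equation}
In particular $F=h$ on $\Sigma$. Moreover, a minimizer of $F$ on the closure of a component lies in that component, and so is a local minimum. Thus $\Omega=\Omega_-\cup\Omega_+$. A point at height $h$ is not a local minimum, so it is a limit of points of $\Omega$. This proves $\{F\le h\}=K_-\cup K_+$. If the compact sets $K_\pm$ were disjoint, they would have disjoint open neighborhoods, outside whose union $\inf F>h$. Every path from $x_-$ to $x_+$ leaves that union, contradicting the definition of $h$. So $\Sigma\ne\emptyset$.

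\emph{The contact points.} Let $z\in\Sigma$, let $N$ be a ball about $z$, and consider a vector $v$ such that either
\begin{enumerate}
\item[(a)] $v\in B^*$ and $\partial_vF<0$ on $N$, or
\item[(b)] $v\in H$, $\partial_v^2F<0$ on $N$, and $z$ is critical.
\end{enumerate}
Take any $s>0$ with $z\pm sv\in N$. For $y\in\Omega$ near $z$, the function $F$ is decreasing, respectively concave, on the segment $[y-sv,y+sv]\subset N$. So $F\le F(y)$ on one half $[y,y+\sigma sv]$ of it, where $\sigma=\sigma(y)$ is a sign, equal to $+$ in case (a). In both cases $z+\sigma sv\in\Omega$. Applying \eqref{eq:near} at this point, we see that for $y\in\Omega$ close enough to $z$
\begin{equation}\label{eq:slide}
[y,y+\sigma sv]\subset\Omega\cap N,\quad\text{and $y$ lies in the component of $z+\sigma sv$.}
\end{equation}
Both components accumulate at $z$. So (a) cannot occur, which means that $z$ is critical, and in case (b) the points $z\pm sv$ lie in different components. If $\nabla^2F(z)$ were negative definite on a plane, a small circle about $z$ parallel to this plane would join two such points inside $\Omega$. Since $z$ is nondegenerate and not a local minimum, it is a saddle.

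\emph{The signs.} Take $v=A\eta_z$, for which $\partial_v^2F(z)=-\alpha_z$, and take $N$ so small that (b) and \eqref{eq:flip} hold on it. Choose the sign of $\eta_z$ so that $z\pm sv\in\Omega_\pm$. For $y\in\Omega_\pm$ near $z$ we then have $\sigma(y)=\pm$. By \eqref{eq:flip}, $t_z$ has no zero in $\Omega\cap N$. So by \eqref{eq:slide}, $t_z(y)$ has the sign of $t_z(y\pm sv)=t_z(y)\pm s\sqrt{\alpha_z}$, which is $\pm$. Taking limits, $\pm t_z\ge0$ on $K_\pm$ near $z$. In particular $t_z=0$ on $\Sigma$ near $z$, and \eqref{eq:flip} shows that $z$ is isolated in $\Sigma$. Being compact, $\Sigma$ is finite.
\end{proof}

\noindent
The next proposition is the key step. It extends the functions $t_z$ to a single function for which \eqref{eq:flip} holds everywhere.

\begin{proposition}\label{prop:theta}
There is $\theta\in\cF$ such that $\theta=t_z$ near each $z\in\Sigma$, $\pm\theta(x_\pm)>0$, and
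\begin{equation}\label{eq:theta}
F+\theta^2>h\qquad\text{on }B\setminus\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
Truncate each $t_z$ smoothly, multiply it by a function from Proposition~\ref{prop:urysohn} separating $z$ from the rest of $\Sigma$, and add the results. This gives $t\in\cF$ with $t=t_z$ near each $z$. By \eqref{eq:flip} and Proposition~\ref{prop:geometry}, there is an open set $N\supset\Sigma$ with
\[
F+t^2>h\ \text{ on }N\setminus\Sigma,\qquad \pm t\ge0\ \text{ on }K_\pm\cap N .
\]
The compact sets $K_\pm\setminus N$ and $K_\mp$ are disjoint. So there are $\chi_\pm\in\cF$, with values in $[0,1]$, equal to $1$ on the former and to $0$ near the latter. Set
\[
\theta=t+M(\chi_+-\chi_-),\qquad M>\sup|t|+\sqrt{h-\min F}.
\]
Near $\Sigma$ both $\chi_\pm$ vanish, so $\theta=t$. On $K_\pm\cap N$ we have $\pm\theta\ge\pm t\ge0$, and on $K_\pm\setminus N$ we have $\pm\theta>\sqrt{h-\min F}$. Outside $K_-\cup K_+$ we already have $F>h$. This proves \eqref{eq:theta}. Finally $\pm\theta(x_\pm)\ge0$, and \eqref{eq:theta} excludes equality.
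\end{proof}

\noindent
All the integrals that we need are covered by the following form of Laplace's method.

\begin{proposition}\label{prop:laplace}
Let $W\in C^3(B)$ be bounded below, let $G=W+\frac12|\cdot|^2$, and let $E$ be a Borel set with $g=\min_{\overline E}G<\infty$. Suppose that the minimum is attained at finitely many points $z$, all interior to $E$ and with $\nabla^2G(z)$ positive definite. Let $\phi$ be Borel, with $0\le\phi(x)\le Ce^{C\|x\|^2}$ and $\phi(x)=\phi(z)+O(\|x-z\|^k)$ near each $z$, where $k\ge1$. Then
\[
e^{\beta g}\int_E\phi\,e^{-\beta W}d\gamma_\beta
=\bigl(1+O(\beta^{-1/2})\bigr)\sum_z\frac{\phi(z)}{\sqrt{\det\nabla^2G(z)}}+O(\beta^{-k/2}).
\]
\end{proposition}

\begin{proof}
Remove from $\overline E$ the balls of small radius $r$ about the points $z$. On the remaining closed set $E'$ we have $\inf G>g$. By H\"older's inequality,
\[
\int_{E'}\phi\,e^{-\beta W}d\gamma_\beta\le\Bigl(e^{-\beta\inf W}\int\phi^n\,d\gamma_\beta\Bigr)^{1/n}\Bigl(\int_{E'}e^{-\beta W}d\gamma_\beta\Bigr)^{1-1/n}.
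\]
For fixed $n$, the integral of $\phi^n$ stays bounded as $\beta\to\infty$, by (T1). If $n$ is large, (T2) shows that the right side is exponentially smaller than $e^{-\beta g}$.

On the ball about $z$ substitute $x=z+\beta^{-1/2}y$. Since $\nabla W(z)=-z$, the Cameron--Martin density cancels the linear term in the Taylor expansion of $W$. The ball therefore contributes $e^{-\beta g}$ times
\begin{equation}\label{eq:ball}
\int_{\|y\|<r\sqrt\beta}\phi(z+\beta^{-1/2}y)\,e^{-q(y)-\rho_\beta(y)}\,d\gamma(y),
\end{equation}
where $q(y)=\frac12D^2W(z)[y,y]$ and $|\rho_\beta(y)|\le C\beta^{-1/2}\|y\|^3\le Cr\|y\|^2$.

The eigenvalues $w_j$ of $\nabla^2W(z)$ are summable and satisfy $\inf_jw_j>-1$. By (T1) in an eigenbasis, $q=\frac12\sum_jw_j\xi_j^2$ almost surely. Hence
\[
\int e^{-pq}\,d\gamma=\prod_j(1+pw_j)^{-1/2}<\infty
\]
for $p\ge1$ close to $1$, and the value at $p=1$ is $(\det\nabla^2G(z))^{-1/2}$. By H\"older's inequality and (T1), $e^{-q+2\epsilon\|y\|^2}$ is integrable for some $\epsilon>0$. Choose $r$ with $Cr\le\epsilon$. In \eqref{eq:ball}, replacing $\phi(z+\beta^{-1/2}y)$ by $\phi(z)$ then costs $O(\beta^{-k/2})$. Dropping $\rho_\beta$ costs $\phi(z)O(\beta^{-1/2})$, because $|e^{-\rho_\beta}-1|\le C\beta^{-1/2}\|y\|^3e^{\epsilon\|y\|^2}$. Extending the integral to $B$ costs $\phi(z)O(e^{-\epsilon r^2\beta})$.
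\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EK}]
By the min--max principle, the spectrum of $\cL$ on the orthogonal complement of the constants lies in $\{\lambda_\beta^{(1)}\}\cup[\lambda_\beta^{(2)},\infty)$. By Theorem~\ref{thm:sep}, $\lambda_\beta^{(2)}\ge\kappa$ for large $\beta$. So every $s$ in this spectrum satisfies $s-s^2/\kappa\le\lambda_\beta^{(1)}\le s$. Integrating against the spectral measure of $\psi-\int\psi\,d\mu_\beta$ gives Temple's inequality in the form
\begin{equation}\label{eq:temple}
\cE[\psi]-\kappa^{-1}\|\cL\psi\|_\beta^2\le\lambda_\beta^{(1)}\Var_{\mu_\beta}\psi\le\cE[\psi],\qquad\psi\in\cF .
\end{equation}
We take $\psi=\Phi(\sqrt\beta\,\theta)\in\cF$, with $\Phi$ the standard normal distribution function and $\theta$ from Proposition~\ref{prop:theta}. By the chain rule,
\[
\nabla\psi=\sqrt{\tfrac{\beta}{2\pi}}\,e^{-\beta\theta^2/2}\,\nabla\theta,\qquad
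\cL\psi=\sqrt{\tfrac{\beta}{2\pi}}\,e^{-\beta\theta^2/2}\,r_\beta,
\]
where $r_\beta=\cL\theta+\theta\,|\sqrt A\,\nabla\theta|^2$. By \eqref{eq:theta} and \eqref{eq:det}, Proposition~\ref{prop:laplace} applies to $W=U+\theta^2$ and $E=B$. The minimum is $h$, the minimizers are the points $z\in\Sigma$, and the determinants are $C_z^{-2}$.

\emph{The energy.} Near $z$ we have $|\sqrt A\,\nabla\theta|^2=\alpha_z$, by \eqref{eq:eta}. Hence
\begin{equation}\label{eq:energy}
Z_\beta\,\cE[\psi]=\frac1{2\pi}\int|\sqrt A\,\nabla\theta|^2e^{-\beta W}d\gamma_\beta
=e^{-\beta h}\sum_{z\in\Sigma}\frac{\alpha_zC_z}{2\pi}\bigl(1+O(\beta^{-1/2})\bigr).
\end{equation}

\emph{The residual.} Near $z$ the function $\theta=t_z$ is affine, so
\[
r_\beta(x)=\sqrt{\alpha_z}\,\bigl(\partial_{A\eta_z}F(x)+\alpha_z\langle\eta_z,x-z\rangle\bigr).
\]
The right side belongs to $C^2(B)$, does not depend on $\beta$, and vanishes at $z$. By \eqref{eq:eta} its differential at $z$ vanishes on $H$, and hence on $B$. Together with \eqref{eq:growth}, this gives $r_\beta(x)^2\le C\dist(x,\Sigma)^4e^{C\|x\|^2}$ on $B$ for all $\beta\ge1$. Proposition~\ref{prop:laplace}, applied to this bound with $k=4$, yields
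\begin{equation}\label{eq:residual}
Z_\beta\|\cL\psi\|_\beta^2=\frac\beta{2\pi}\int r_\beta^2\,e^{-\beta W}d\gamma_\beta=O(\beta^{-1}e^{-\beta h}).
\end{equation}

\emph{The variance.} Let $E_+=\{\theta>0\}$ and $E_-=\{\theta\le0\}$. At a minimizer of $F$ on $\overline{E_\pm}$ we have $F\le F(x_\pm)<h$, hence $\theta\ne0$ by \eqref{eq:theta}. Such a point is therefore interior to $E_\pm$, so it is a local minimum and equals $x_\pm$. Proposition~\ref{prop:laplace}, now with $U$ in place of $W$, gives
\[
m_\pm:=\int_{E_\pm}e^{-\beta U}d\gamma_\beta=C_{x_\pm}e^{-\beta F(x_\pm)}\bigl(1+O(\beta^{-1/2})\bigr).
\]
Since $Z_\beta=m_-+m_+$ and $|\Phi(s)-1_{\{s>0\}}|\le e^{-s^2/2}$,
\begin{gather*}
Z_\beta\Var_{\mu_\beta}1_{E_+}=\Bigl(\frac1{m_-}+\frac1{m_+}\Bigr)^{-1},\\
Z_\beta\|\psi-1_{E_+}\|_\beta^2\le\int e^{-\beta W}d\gamma_\beta=O(e^{-\beta h}).
\end{gather*}
The second quantity is exponentially smaller than the first, because $h>F(x_\pm)$. By the triangle inequality for standard deviations,
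\begin{equation}\label{eq:variance}
\frac1{Z_\beta\Var_{\mu_\beta}\psi}=\left(\frac{e^{\beta F(x_-)}}{C_{x_-}}+\frac{e^{\beta F(x_+)}}{C_{x_+}}\right)\bigl(1+O(\beta^{-1/2})\bigr).
\end{equation}
Inserting \eqref{eq:energy}, \eqref{eq:residual} and \eqref{eq:variance} into \eqref{eq:temple} proves \eqref{eq:EK}.
\end{proof}

\end{document}
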